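\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\la{\langle}
\def\ra{\rangle}
\def\Ex{\mathbb E}
\def\ba{\mathbf a}
\def\fE{\mathsf E}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Incompatibility without Bell nonlocality]{Maximally incompatible observables without Bell nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quantum effects coexist exactly when they cannot be used to violate a Bell inequality. We determine how far this equivalence fails for general observables. There are $n$ observables whose incompatibility robustness is arbitrarily close to the maximal value $n$ and which violate no bipartite Bell inequality, whatever the shared state and the measurements of the second party. In dimension $d$ this occurs for all $n$ up to a constant multiple of $\sqrt{d\log d}$, and this order is optimal. The equivalence fails already for one two-outcome and one three-outcome qubit observable, which settles the remaining case of a problem of Wolf, P\'erez-Garc\'ia and Fern\'andez.
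\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A yes-no measurement on a quantum system with Hilbert space $H$ is represented by an effect, that is, an operator $A$ with $0\leq A\leq I$. An observable with finitely many outcomes is a list of effects with sum $I$. Following Ludwig \cite{Ludwig}, a set of effects is called coexistent if it lies in the range of one observable. This relation carries a great deal of information. Moln\'ar \cite{Molnar} proved that coexistence and order together determine the unitary and antiunitary symmetries of the effect algebra when $\dim H\geq3$. Geh\'er and \v Semrl \cite{GS} showed that, up to trivial relabellings, coexistence alone does so.

Coexistence also has an experimental meaning that does not refer to Hilbert space. By a theorem of Wolf, P\'erez-Garc\'ia and Fern\'andez \cite{WPF}, two effects fail to coexist precisely when they can be used to violate a Bell inequality. These authors asked whether the same holds for more outcomes or more observables. Our purpose is to find out exactly how much of their theorem survives.

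Throughout, $H$ has finite dimension $d\geq 2$. Let $\fE=(E^1,\ldots,E^n)$ be a family of observables $E^x=(E^x_a)_{a\in\Omega_x}$ on $H$, and put $\Omega=\Omega_1\times\cdots\times\Omega_n$. The family is \emph{jointly measurable} if its members are the marginals of one observable $(G_\ba)_{\ba\in\Omega}$. For yes-no observables this is the coexistence of the corresponding effects. The family is \emph{Bell local} if the following holds. For every Hilbert space $K$, every state $\omega$ on $H\otimes K$ and every finite list of observables $B^y$ on $K$, we can write
\[
\tr\omega(E^x_a\otimes B^y_b)=\sum_\lambda\mu(\lambda)\,\alpha(a|x,\lambda)\,\beta(b|y,\lambda)
\]
with a probability distribution $\mu$ and conditional probability distributions $\alpha,\beta$. In other words, a party that uses $\fE$ can never take part in the violation of a bipartite Bell inequality. Jointly measurable families are Bell local \cite{Fine}.

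The converse is known to fail. After a partial result in \cite{QBHB}, counterexamples were given by Hirsch, Quintino and Brunner \cite{HQB} and by Bene and V\'ertesi \cite{BV}, the latter with three yes-no observables. Further work on Bell locality with one party fixed can be found in \cite{LN,OneSided}. As far as we know, two questions have remained open. The first is the case of two observables. The second is whether the converse holds approximately. The counterexamples just mentioned live on a qubit, where a fixed amount of noise makes all observables jointly measurable. They leave open the possibility that sufficiently strong incompatibility always produces nonlocality.

We measure incompatibility by the \emph{robustness} $R(\fE)$ (see \cite{DFK}). This is the least $R\geq1$ for which there is a jointly measurable family $(F^x)$ with $E^x_a\leq RF^x_a$ for all $x,a$. Thus $\fE$ cannot be made jointly measurable by mixing it with noise of any kind, unless its weight in the mixture is at most $1/R(\fE)$. We always have
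\[
1\leq R(\fE)\leq n,
\]
since one can measure a randomly chosen member and make up the other outcomes. Our main result says that Bell local families come arbitrarily close to the upper end.

\begin{theorem}\label{T:max}
For every $\eps>0$ there is $c_\eps>0$ with the following property. If
\[
2\leq n\leq c_\eps\sqrt{d\log d},
\]
then there is a Bell local family $\fE$ of $n$ observables on $H$ with
\[
R(\fE)\geq(1-\eps)n .
\]
Moreover, every subfamily with $l$ members has robustness at least $(1-\eps)l$.
\end{theorem}

So no dimension-free converse is possible. Even two observables can be almost as incompatible as any two observables can be, and still be useless in every bipartite Bell test. Our second theorem is a converse that depends on the dimension.

\begin{theorem}\label{T:upper}
Every Bell local family $\fE$ on $H$ satisfies
\[
R(\fE)\leq4\sqrt{d\log d},
\]
regardless of the number of its members and of their outcomes.
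\end{theorem}

Together, the two theorems show that the largest robustness of a Bell local family in dimension $d$ has the exact order $\sqrt{d\log d}$. For arbitrary families the corresponding order is $d/\log d$ (see \cite{WJD,KO}).

The observables in Theorem~\ref{T:max} have many outcomes. If we only ask for some incompatibility, the smallest conceivable example exists.

\begin{theorem}\label{T:qubit}
On $\mathbb C^2$, let $E_j$ be $2/3$ times the projection onto the vector $(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$, and let
\[
A=\begin{pmatrix}1/2&-i/14\\ i/14&1/2\end{pmatrix}.
\]
The pair of observables $(E_1,E_2,E_3)$ and $(A,I-A)$ is Bell local but not jointly measurable.
\end{theorem}

Splitting outcomes at random and repeating observables affect neither property. Hence Theorem~\ref{T:qubit} and the example in \cite{BV} complete the answer to the question in \cite{WPF}: for two or more observables with prescribed numbers of outcomes, each at least two, Bell locality implies joint measurability only in the case of two yes-no observables.

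Finally, we return to sets of effects. For $0\leq t\leq1$ write $A^{(t)}=tA+(1-t)I/2$. Bluhm and Nechita \cite{BN1,BN2} proved that $A_1^{(t)},\ldots,A_n^{(t)}$ are always coexistent if $t\leq1/\sqrt n$, and also if $t\leq c/\sqrt d$ with an absolute constant $c>0$. Bell locality improves these bounds by at most a constant factor.

\begin{theorem}\label{T:effects}
There is an absolute constant $C$ such that, whenever $2\leq n\leq d$, one can find effects $A_1,\ldots,A_n$ on $H$ whose yes-no observables form a Bell local family, while $A_1^{(t)},\ldots,A_n^{(t)}$ are not coexistent for any $t$ with $C/\sqrt n<t\leq1$.
\end{theorem}

\begin{remark}
The preserver theorems mentioned at the beginning cannot detect this gap. Coexistence and Bell locality, regarded as properties of finite sets of effects, are preserved in both directions by the same bijections of the effect algebra. Indeed, the two properties agree on pairs by \cite{WPF}. By \cite{GS}, a bijection preserving either of them permutes the scalar effects and sends every other $A$ to $UAU^*$ or $U(I-A)U^*$, with one unitary or antiunitary $U$. Conversely, such bijections preserve both properties.
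\end{remark}

Some of our tools come from earlier work. Random measurements were shown to be highly incompatible in \cite{BLN}. Our observables have almost the same outcome distribution in every state, a phenomenon familiar from the randomizing maps of \cite{HLSW}. Complex Riesz products are a classical device, used in \cite{Blei} to prove Grothendieck's inequality. The contrast between that inequality and the large steering violations of anticommuting observables \cite{MRYHH} is the model for Theorem~\ref{T:effects}. The proof of Theorem~\ref{T:upper} uses the linear estimator of \cite{HKP}. The main new step is the construction of local models that work for all states and for any number of outcomes on the second side.

\section{Proofs}

For an operator $X$ we write $\|X\|_1$ and $\|X\|_2$ for the trace and Hilbert--Schmidt norms, and $X^0=X-(\tr X/d)I$. A \emph{decomposition} of a state $\rho$ is a finite sum $\rho=\sum_bp_b\rho_b$ with states $\rho_b$ and $p_b>0$. A bar always denotes the average over $b$ with the weights $p_b$. Our first lemma removes the second party from the problem.

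\begin{lemma}\label{L:criterion}
Suppose that for every state $\rho$ on $H$ there is a probability distribution $\mu$ on $\Omega$ with the following property. For every decomposition $\rho=\sum_bp_b\rho_b$ there are probability distributions $\mu_b$ on $\Omega$ such that $\sum_bp_b\mu_b=\mu$ and the $x$th marginal of $\mu_b$ is $a\mapsto\tr\rho_bE^x_a$ for every $x$. Then $\fE$ is Bell local.
\end{lemma}

\begin{proof}
Let $\rho=\tr_K\omega$. Each observable $B^y$ gives a decomposition of $\rho$ by $p_b\rho_b=\tr_K\omega(I\otimes B^y_b)$, where outcomes of probability zero are omitted. Take $\lambda=\ba\in\Omega$ with distribution $\mu$. The first party answers $a_x$, and the second answers $b$ with probability $p_b\mu_b(\ba)/\mu(\ba)$. The pair $(a,b)$ then has probability $p_b\tr\rho_bE^x_a=\tr\omega(E^x_a\otimes B^y_b)$.
\end{proof}

It is convenient to work with densities. Let all $\Omega_x$ equal one finite set $\Omega_0$, carrying a strictly positive probability distribution $u$. We give $\Omega$ the product measure, and write $\Ex$ for the expectation and $\Ex_x$ for the conditional expectation given $a_x$. Let $\cV$ be the real vector space of tuples $h=(h^1,\ldots,h^n)$, where $h^x$ is a function of $a_x$ with mean zero. Put
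\[
|h|_\infty=\max_x\max|h^x|,\qquad |h|_1=\sum_x\Ex|h^x|,\qquad
\la h,h'\ra=\sum_x\Ex\, h^xh'^x,
\]
and $|h|_2=\la h,h\ra^{1/2}$. We shall use the products
\[
\Pi(h)=\prod_x(1+h^x),\qquad J(h)=\operatorname{Im}\prod_x(1+ih^x).
\]
By independence,
\begin{equation}\label{E:riesz}
\Ex_x\Pi(h)=1+h^x,\qquad \Ex_xJ(h)=h^x .
\end{equation}
Since $|1+is|\leq e^{s^2/2}$ for real $s$, we also have
\begin{equation}\label{E:rieszbound}
|J(h)|\leq\sqrt e\qquad\text{if }\ \sum_x\max|h^x|^2\leq1 .
\end{equation}

Let $(p_b)$ be a finite probability distribution and let $h_b\in\cV$. A \emph{model of weight $w$} for $(h_b)$ is a system of nonnegative functions $\pi_b$ on $\Omega$ such that
\[
\Ex_x\pi_b=w+h^x_b\qquad\text{for all }x,b .
\]
We call $\bar\pi$ the \emph{mean} of the model. Models can be added and multiplied by positive numbers, and adding a positive constant raises the weight.

Suppose that $\Theta^x_a\geq-I$ are self-adjoint operators with $\sum_au(a)\Theta^x_a=0$. For self-adjoint $X$ define $\phi_X\in\cV$ by $\phi^x_X(a)=\tr X\Theta^x_a$. For $w\geq1$ consider the observables
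\begin{equation}\label{E:obs}
E^x_a=u(a)\bigl(I+w^{-1}\Theta^x_a\bigr).
\end{equation}
Applying Lemma~\ref{L:criterion} to the distributions with densities $\pi_b/w$, we obtain the following criterion.

\medskip
\noindent$(*)$\quad\emph{The family \eqref{E:obs} is Bell local if, for every decomposition of every state $\rho$, the system $(\phi_{\rho_b})$ has a model of weight $w$ whose mean depends only on $\rho$.}
\medskip

The next two lemmas produce models. The first deals with functions that may be large, but only on sets of very small measure.

\begin{lemma}\label{L:spikes}
Let $0<\eps\leq1$ and $M\geq1$. Suppose that $-1\leq h^x_b\leq M$ and
\[
|h_b|_1\leq\delta:=\frac{\eps^2}{8n^2M}
\]
for all $x,b$. Then $(h_b)$ has a model of weight $1+2\eps$ whose mean depends only on $\bar h$ and $\eps$.
\end{lemma}

\begin{proof}
Put $L_b=1+\sum_xh^x_b$ and $C_b=\max(-L_b,0)$. Since $1+h^x_b\geq0$, we have $C_b\leq\sum_{y\neq x}|h^y_b|$. Hence
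\begin{equation}\label{E:neg}
0\leq\Ex_xC_b\leq\delta\qquad\text{for all }x,b .
\end{equation}
Define
\[
f_b=\eps+L_b+C_b,\qquad m=\eps+\max(\bar L,0),\qquad \psi_b=f_b\,m/\bar f .
\]
Then $\eps\leq f_b\leq3nM$ and $\eps\leq m\leq\bar f\leq m+\bar C$. It follows that
\[
\psi_b\geq0,\qquad \bar\psi=m,\qquad 0\leq f_b-\psi_b\leq3nM\bar C/\eps .
\]
By \eqref{E:neg}, the errors
\[
e^x_b=\Ex_x\psi_b-(1+\eps+h^x_b)=\Ex_xC_b-\Ex_x(f_b-\psi_b)
\]
satisfy $|e^x_b|\leq3nM\delta/\eps\leq\eps/(2n)$. The number $c_b=\Ex e^x_b=\Ex\psi_b-1-\eps$ does not depend on $x$. Therefore
\[
\pi_b=\psi_b+\eps-\sum_xe^x_b+(n-1)c_b
\]
is nonnegative and satisfies $\Ex_x\pi_b=1+2\eps+h^x_b$. Finally, $m$ is determined by $\bar h$ and $\eps$. So are $\bar e^x=\Ex_xm-1-\eps-\bar h^x$ and $\bar c$, and hence so is $\bar\pi$.
\end{proof}

The second lemma deals with uniformly small functions. It allows $|h_b|_2$ to be large, provided that the $h_b$ are nearly orthogonal on average. This is the source of the logarithm in Theorem~\ref{T:max}.

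\begin{lemma}\label{L:bulk}
Suppose that $\bar h=0$, that $|h_b|_\infty\leq\theta\leq1/10$ and $|h_b|_2^2\leq\kappa$ for all $b$, and that
\[
\sum_{b,b'}p_bp_{b'}\la h_b,h_{b'}\ra^2\leq\sigma^2,\qquad
10\,\theta\sqrt n\,e^\kappa\sigma\leq1 .
\]
Then $(h_b)$ has a model of weight $7$ whose mean is the constant $7$.
\end{lemma}

\begin{proof}
Put $\Pi_b=\Pi(h_b)>0$ and $Z=\sum_bp_b\Pi_b$, so that $\Ex Z=1$. We have
\[
\Ex\,\Pi_b\Pi_{b'}=\prod_x(1+\Ex h^x_bh^x_{b'})\leq\exp\la h_b,h_{b'}\ra .
\]
Since $e^s\leq1+s+e^\kappa s^2$ for $|s|\leq\kappa$ and $\bar h=0$, this gives $\Ex(Z-1)^2\leq e^\kappa\sigma^2$. It also gives $\Ex\,\Pi_b^2\leq e^\kappa$. By the inequalities of Chebyshev and Cauchy--Schwarz,
\begin{equation}\label{E:tail}
\Ex\,\Pi_b1_{\{Z>3/2\}}\leq2e^\kappa\sigma .
\end{equation}

Let $v(z)=\max(1-2/z,0)$ and put
\[
D_b=\Pi_b\,v(Z),\qquad \psi_b=\Pi_b-D_b .
\]
Then $\psi_b\geq0$, $\Ex\psi_b\leq1$ and $\bar\psi=\min(Z,2)$.

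Suppose that $\ba$ and $\ba'$ differ in at most one coordinate. On passing from $\ba$ to $\ba'$, each $\Pi_b$, and hence $Z$, is multiplied by a number in $[1/q,q]$, where $q=(1+\theta)/(1-\theta)\leq11/9$. If $Z(\ba)\leq3/2$, then $D_b$ vanishes at both points. In any case $|v(z)-v(z')|\leq|\log(z/z')|$, and $(q-1)+\log q\leq5\theta$. Consequently,
\[
|D_b(\ba')-D_b(\ba)|\leq5\theta\,\Pi_b(\ba)1_{\{Z(\ba)>3/2\}} .
\]
Let $\ba'$ be obtained from $\ba$ by replacing the $x$th coordinate with a fixed value, and average over $\ba$. By \eqref{E:tail}, the tuple $e_b\in\cV$ given by $e^x_b=\Ex_xD_b-\Ex D_b$ satisfies
\[
|e_b|_\infty\leq10\,\theta e^\kappa\sigma\leq1/\sqrt n .
\]
Thus $|J(e_b)|\leq2$ by \eqref{E:rieszbound}. The functions
\[
\chi_b=\psi_b-\Ex\psi_b+J(e_b)
\]
satisfy $\chi_b\geq-3$ and $\bar\chi\leq4$, and \eqref{E:riesz} gives $\Ex_x\chi_b=h^x_b$. In particular, $\Ex_x\bar\chi=0$. So $\pi_b=7+\chi_b-\bar\chi$ is the required model.
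\end{proof}

We next construct the operators $\Theta^x_a$. The numerical constants and exponents below are chosen only for convenience.

\begin{lemma}\label{L:design}
Let $0<\eps\leq1/2$ and put
\[
r=\bigl\lceil\sqrt{d/\log d}\,\bigr\rceil,\qquad
n=\bigl\lfloor10^{-5}\eps^2\sqrt{d\log d}\,\bigr\rfloor .
\]
If $d$ is large enough in terms of $\eps$, there are a finite probability space $(\Omega_0,u)$ and projections $P^x_a$ of rank $r$ $(1\leq x\leq n,\ a\in\Omega_0)$ such that the operators $\Theta^x_a=(d/r)P^x_a-I$ have the following properties.
\begin{itemize}
\item[(i)] $\sum_au(a)\Theta^x_a=0$ for every $x$.
\item[(ii)] $\la\phi_X,\phi_Y\ra=\nu\tr XY^0$ for all self-adjoint $X,Y$, where $0\leq\nu\leq n/r$.
\item[(iii)] $\Ex|\phi^x_X|^{1000}\leq(C_0\|X\|_1/\sqrt r)^{1000}$ for all $x$ and all self-adjoint $X$, where $C_0$ is an absolute constant.
\item[(iv)] $\sum_xP^x_{a_x}\leq\frac{1+\eps}{1-\eps}I$ for every $\ba\in\Omega$.
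\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a uniformly distributed projection of rank $r$. By Carath\'eodory's theorem, the mean of $P^{\otimes1000}$ equals $\sum_au(a)P_a^{\otimes1000}$ for some projections $P_a$ of rank $r$ and some strictly positive distribution $u$ on at most $d^{2000}+1$ points. Since $\tr P=r$, every polynomial of degree at most $1000$ in the entries of $P$ has the same mean for these two distributions. We shall take $P^x_a=U_xP_aU_x^*$ with unitaries $U_x$. For any choice of the $U_x$, the means in (i)--(iii) can be computed with $\Theta=(d/r)P-I$.

Property (i) is then clear. By unitary invariance, the mean of $(\tr X\Theta)(\tr Y\Theta)$ is $\tr XY^0$ times
\[
\frac{\tr\Theta^2}{d^2-1}=\frac{d(d-r)}{r(d^2-1)}\leq\frac1r .
\]
This proves (ii). For (iii) it suffices, by the triangle inequality in $L^{1000}$, to consider a rank-one projection $X$. Let $\gamma_j$ be the partial sums of a sequence of independent standard exponential variables. Then $\tr XP$ has the distribution of $\gamma_r/\gamma_d$, and this quotient is independent of $\gamma_d$. Hence $d\gamma_r/\gamma_d-r$ is the conditional expectation of
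\[
(\gamma_r-r)-\tfrac rd(\gamma_d-d)
\]
given $\gamma_r/\gamma_d$. By the Marcinkiewicz--Zygmund inequality, the $L^{1000}$-norm of the last variable is at most $C_0\sqrt r$. Division by $r$ gives (iii).

Now choose the $U_x$ independently with Haar distribution, and fix $\ba$. The projections $P^x_{a_x}$ are independent and uniform. So they have the same distribution as the range projections of the blocks of a standard complex Gaussian matrix $\Gamma=(\Gamma_1,\ldots,\Gamma_n)$, each block being of size $d\times r$. If $\|\Gamma^*\Gamma/d-I\|\leq\eps$, then
\[
\sum_x\Gamma_x(\Gamma_x^*\Gamma_x)^{-1}\Gamma_x^*\leq\frac{\Gamma\Gamma^*}{(1-\eps)d}\leq\frac{1+\eps}{1-\eps}I .
\]
The unit sphere of $\mathbb C^{nr}$ has a $1/4$-net of at most $81^{nr}$ points $z$, and $\|\Gamma^*\Gamma/d-I\|$ is at most twice the maximum of $\bigl|\|\Gamma z\|^2/d-1\bigr|$ over the net. Each $\|\Gamma z\|^2$ has the distribution of $\gamma_d$. By Chernoff's bound, (iv) fails at $\ba$ with probability at most
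\[
2\cdot81^{nr}e^{-\eps^2d/32}\leq2e^{-\eps^2d/40},
\]
because $nr\leq2\cdot10^{-5}\eps^2d$. The number of points $\ba$ is at most $(d^{2000}+1)^n=e^{o(d)}$. So for large $d$ some choice of the $U_x$ gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:max}]
Let $0<\eps\leq1/2$, take the data of Lemma~\ref{L:design}, and define $\fE$ by \eqref{E:obs} with $w=1+6\eps$. We show that, for $d$ large in terms of $\eps$, the family is Bell local and each subfamily with $l$ members has robustness at least $(1-8\eps)l$. This suffices, since subfamilies of a Bell local family are Bell local, and the remaining finitely many values of $d$ are excluded by decreasing $c_\eps$. All estimates below are uniform in the state and its decomposition.

We begin with the robustness. Let $\Lambda\subset\{1,\ldots,n\}$ have $l$ elements. Suppose that $E^x_a\leq RF^x_a$ for $x\in\Lambda$, where the $F^x$ have a joint observable $(G_\ba)$. We have $\sum_a\tr E^x_aP^x_a=r+(d-r)/w\geq d/w$. Thus (iv) gives
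\[
\frac{ld}w\leq R\sum_{x\in\Lambda}\sum_a\tr F^x_aP^x_a
=R\sum_\ba\tr\Bigl(G_\ba\sum_{x\in\Lambda}P^x_{a_x}\Bigr)
\leq R\,\frac{1+\eps}{1-\eps}\,d .
\]
Hence $R\geq(1-8\eps)l$.

It remains to verify $(*)$. Put
\[
k=d^{1/10},\qquad \tau=d^{1/100}/\sqrt r .
\]
For self-adjoint $X$ with $\|X\|_1\leq4$, define $\tilde\phi_X\in\cV$ as follows: replace $\phi^x_X$ by zero wherever $|\phi^x_X|>\tau/2$, and subtract the mean of the resulting function. By (iii),
\[
|\phi_X-\tilde\phi_X|_2^2\leq n(\tau/2)^{-998}(4C_0/\sqrt r)^{1000}
=n(\tau/2)^2(8C_0)^{1000}d^{-10}.
\]
So for large $d$ we have
\begin{equation}\label{E:trunc}
|\tilde\phi_X|_\infty\leq\tau,\qquad |\phi_X-\tilde\phi_X|_2\leq d^{-4}.
\end{equation}

Fix a state $\rho$. Let $T$ be its spectral projection for the interval $(1/k,1]$ and put $S=I-T$. The rank of $T$ is at most $k$, and $\|S\rho S\|\leq1/k$. Using matrix units, choose an orthogonal basis $B_1,\ldots,B_m$ of the self-adjoint operators supported on $T$, with $\|B_j\|_2=2$ and $\|B_j\|_1\leq4$. Put $B_0=\rho$. These choices depend only on $\rho$, and $m\leq k^2$. Since $k^2\tau=d^{-1/25+o(1)}$, we may assume that
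\begin{equation}\label{E:small}
(m+3)\tau\leq\eps .
\end{equation}

Let $\rho=\sum_bp_b\rho_b$ be a decomposition. We can write
\[
\rho_b=\sum_{j=0}^mt_{bj}B_j+\xi_b,\qquad \xi_b=(\rho_b-\rho)-T(\rho_b-\rho)T,
\]
where $t_{b0}=1$. As $\|\rho_b-\rho\|_2\leq\sqrt2$ and $\|\rho_b-\rho\|_1\leq2$, we have
\[
|t_{bj}|\leq1,\qquad \|\xi_b\|_2\leq\sqrt2,\qquad \|\xi_b\|_1\leq4 .
\]
Also $\bar t_j=0$ for $j\geq1$, and $\bar\xi=0$. We split $\phi_{\rho_b}=f_b+g_b+h_b$, where
\[
f_b=\sum_{j=0}^mt_{bj}\tilde\phi_{B_j},\qquad
g_b=\tilde\phi_{\xi_b}-\sum_{b'}p_{b'}\tilde\phi_{\xi_{b'}},
\]
and $h_b$ is the remainder. We construct a model for each part.

For $(f_b)$, take the functions
\[
\tau\sum_{j=0}^m\Bigl(\frac{1+t_{bj}}2\,\Pi(\tilde\phi_{B_j}/\tau)
+\frac{1-t_{bj}}2\,\Pi(-\tilde\phi_{B_j}/\tau)\Bigr).
\]
By \eqref{E:riesz} and \eqref{E:trunc}, they form a model of weight $(m+1)\tau\leq\eps$. Its mean depends only on $\rho$.

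We turn to $(g_b)$. Let $Y$ be self-adjoint. Then $\tr\xi_bY=z_b-\bar z$, where
\[
z_b=\tr\rho_b(Y-TYT)=\tr\rho_bSY+\tr\rho_bTYS .
\]
By the Cauchy--Schwarz inequality for the state $\rho_b$, each of the last two terms has modulus at most $(\tr\rho_bSY^2S)^{1/2}$. Therefore
\[
\sum_bp_b(\tr\xi_bY)^2\leq\sum_bp_bz_b^2\leq4\tr(S\rho S\,Y^2)\leq4\|Y\|_2^2/k .
\]
We take $Y=\xi_{b'}^0$ and use (ii). As $\nu\leq n/r\leq10^{-5}\eps^2\log d$, we get
\[
|\phi_{\xi_b}|_2^2\leq2\cdot10^{-5}\eps^2\log d,\qquad
\sum_{b,b'}p_bp_{b'}\la\phi_{\xi_b},\phi_{\xi_{b'}}\ra^2\leq\frac{8\log^2d}k .
\]
Since $\bar\xi=0$, \eqref{E:trunc} gives $|g_b-\phi_{\xi_b}|_2\leq2d^{-4}$. Moreover, $|g_b|_\infty\leq2\tau$ and $\bar g=0$. So for large $d$ the system $(7g_b/\eps)$ satisfies the bounds in Lemma~\ref{L:bulk} with
\[
\theta=14\tau/\eps,\qquad \kappa=\tfrac1{100}\log d,\qquad \sigma=O(d^{-1/20}\log d).
\]
Here $\theta\to0$ and $\theta\sqrt n=O(d^{1/100}\sqrt{\log d})$, so that
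\[
\theta\sqrt n\,e^\kappa\sigma=O(d^{-3/100}\log^{3/2}d)\to0 .
\]
Thus Lemma~\ref{L:bulk} applies, and $(g_b)$ has a model of weight $\eps$ with constant mean $\eps$.

Finally, consider $(h_b)$. The values of $\phi_{\rho_b}$ lie in $[-1,d/r]$, and $|f_b+g_b|_\infty\leq\eps$ by \eqref{E:small}. So the values of $h_b/(1+\eps)$ lie in $[-1,d]$. By \eqref{E:trunc} and the linearity of $X\mapsto\phi_X$, for large $d$ we have
\[
|h_b|_1\leq\sqrt n\,|h_b|_2\leq\sqrt n\,(m+3)d^{-4}\leq d^{-3}\leq\frac{\eps^2}{8n^2d}.
\]
The average $\bar h=\phi_\rho-\tilde\phi_\rho$ depends only on $\rho$. By Lemma~\ref{L:spikes}, $(h_b)$ has a model of weight $(1+\eps)(1+2\eps)$ whose mean depends only on $\rho$.

The sum of the three models has weight at most $2\eps+(1+\eps)(1+2\eps)\leq w$. Adding a constant, we obtain a model of weight $w$ for $(\phi_{\rho_b})$ whose mean depends only on $\rho$. By $(*)$, the family $\fE$ is Bell local.
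\end{proof}

\begin{remark}
For fixed $n$ and $d\to\infty$ the argument is much shorter. Take $r=\lfloor10^{-5}\eps^2d/n\rfloor$, for which the proof of Lemma~\ref{L:design} is unchanged. Then $\phi_\rho$ is bounded uniformly in $d$, and $|\phi_\rho|_1\leq n/\sqrt r\to0$ for every state $\rho$. So Lemma~\ref{L:spikes} alone gives the model. The mechanism is visible here. The outcome distribution hardly depends on the state, which makes the family Bell local. Yet effects of different observables are concentrated on almost orthogonal subspaces, which makes it almost maximally incompatible.
\end{remark}

For the upper bound we need an estimate for random bases. If $Y$ is self-adjoint and $e$ is a unit vector, put
\[
s(Y,e)=(d+1)\la Ye,e\ra-\tr Y .
\]

\begin{lemma}\label{L:basis}
Let $(e_1,\ldots,e_d)$ be a Haar distributed orthonormal basis of $H$, and let $\Ex$ denote the corresponding expectation. For all self-adjoint $X,Y$ we have
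\[
\Ex\sum_b\la Xe_b,e_b\ra\,s(Y,e_b)=\tr XY .
\]
If $0\leq Y\leq I$, then $\Ex\max_bs(Y,e_b)\leq4\sqrt{d\log d}$.
\end{lemma}

\begin{proof}
The first assertion follows from the standard formula
\[
\Ex\la Xe_b,e_b\ra\la Ye_b,e_b\ra=\frac{\tr X\tr Y+\tr XY}{d(d+1)} .
\]
For the second, note that $s(Y,e)\leq1+(d+1)\la Y^0e,e\ra$. The eigenvalues $y_i$ of $Y^0$ satisfy $|y_i|\leq1$, $\sum_i y_i=0$ and $\sum_i y_i^2\leq d/4$. If $z$ is a standard complex Gaussian vector and $e=z/\|z\|$, then $d\la Y^0e,e\ra$ is the conditional expectation of $\la Y^0z,z\ra$ given $e$. So for $0<\theta\leq1/2$, Jensen's inequality gives
\[
\Ex\exp\bigl(\theta d\la Y^0e,e\ra\bigr)\leq\prod_i(1-\theta y_i)^{-1}\leq\exp(\theta^2d/4).
\]
It follows that
\[
\Ex\max_bd\la Y^0e_b,e_b\ra\leq\frac{\log d}\theta+\frac{\theta d}4 .
\]
The choice $\theta=\frac45\sqrt{(\log d)/d}$ is admissible and makes the right-hand side less than $\frac32\sqrt{d\log d}$. Since $(d+1)/d\leq3/2$ and $1\leq\sqrt{d\log d}$, the assertion follows.
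\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
The number $R(\fE)$ is the minimum of $R$ subject to
\[
G_\ba\geq0,\qquad \sum_\ba G_\ba\leq RI,\qquad \sum_{\ba:\,a_x=a}G_\ba\geq E^x_a .
\]
This semidefinite program is strictly feasible. By duality (cf.\ \cite{DFK}), there are a state $\rho$ and operators $X^x_a\geq0$ such that
\[
\sum_xX^x_{a_x}\leq\rho\quad(\ba\in\Omega),\qquad R(\fE)=\sum_{x,a}\tr E^x_aX^x_a .
\]
Write $X^x_a=\rho^{1/2}Y^x_a\rho^{1/2}$, with $Y^x_a\geq0$ supported on the range of $\rho$. Then $Y_\ba=\sum_xY^x_{a_x}$ satisfies $0\leq Y_\ba\leq I$. With $\sigma^x_a=\rho^{1/2}E^x_a\rho^{1/2}$ we have $R(\fE)=\sum_{x,a}\tr\sigma^x_aY^x_a$.

Apply Lemma~\ref{L:basis}, and then Carath\'eodory's theorem to the finitely many continuous functions of the basis that occur. We obtain finitely many orthonormal bases $(e^y_b)_b$ and probabilities $q_y$ such that
\begin{gather}
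\sum_yq_y\sum_{x,a,b}\la\sigma^x_ae^y_b,e^y_b\ra\,s(Y^x_a,e^y_b)=R(\fE),\label{E:quantum}\\
\sum_yq_y\max_bs(Y_\ba,e^y_b)\leq4\sqrt{d\log d}\qquad(\ba\in\Omega).\label{E:classical}
\end{gather}

The numbers $\la\sigma^x_ae^y_b,e^y_b\ra$ are the outcome probabilities of a Bell experiment in which the first party uses $\fE$. Indeed, let $(f_i)$ be an orthonormal basis. Take the unit vector $\sum_i\rho^{1/2}f_i\otimes f_i$, and let the second party measure in the complex conjugates, relative to $(f_i)$, of the bases $(e^y_b)_b$. Since $\fE$ is Bell local, these probabilities are a convex combination of deterministic ones, in which the parties answer $a_x$ and $b_y$, respectively. By the linearity of $s$ in $Y$, such deterministic answers give the left-hand side of \eqref{E:quantum} the value $\sum_yq_ys(Y_\ba,e^y_{b_y})$. Now \eqref{E:classical} completes the proof.
\end{proof}

The qubit example needs only Lemma~\ref{L:criterion}.

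\begin{proof}[Proof of Theorem~\ref{T:qubit}]
If the pair were jointly measurable, we could write $A=G_1+G_2+G_3$ with $0\leq G_j\leq E_j$. As $E_j$ has rank one, $G_j$ would be a real multiple of $E_j$. Then $A$ would be a real matrix, which it is not.

To prove Bell locality, let $\rho=\sum_bp_b\rho_b$ be a decomposition and put
\[
q_{bj}=\tr\rho_bE_j\in[0,\tfrac23],\qquad \alpha_b=\tr\rho_bA\in[\tfrac37,\tfrac47].
\]
Since there are three outcomes, we have
\[
\sum_j\min(q_{bj},q_{b'j})=1-\max_j|q_{bj}-q_{b'j}|\geq\tfrac13 .
\]
Normalizing these minima, we obtain probability vectors $(k_j(b,b'))_j$ that are symmetric in $b,b'$ and satisfy $k_j(b,b')\leq3q_{bj}$. Put
\[
y_{bj}=\sum_{b'}p_{b'}(\alpha_b-\alpha_{b'})k_j(b,b').
\]
Then $|y_{bj}|\leq\frac37q_{bj}$ and $\sum_jy_{bj}=\alpha_b-\bar\alpha$. By antisymmetry, $\sum_bp_by_{bj}=0$. Hence
\[
\mu_b(j,+)=\bar\alpha q_{bj}+y_{bj},\qquad \mu_b(j,-)=(1-\bar\alpha)q_{bj}-y_{bj}
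\]
defines a probability distribution with marginals $(q_{bj})_j$ and $(\alpha_b,1-\alpha_b)$. The average of the $\mu_b$ is the product of the two outcome distributions in the state $\rho$, so Lemma~\ref{L:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:effects}]
We may assume that $n\geq4$, since otherwise there is nothing to prove for $C\geq2$. We first find self-adjoint operators $S_1,\ldots,S_n$ such that
\begin{equation}\label{E:spin}
\Bigl\|\sum_xc_xS_x\Bigr\|\leq\Bigl(\sum_xc_x^2\Bigr)^{1/2}\quad(c\in\mathbb R^n),\qquad
\sum_x\tr S_x^2\geq\frac{nd}{800}.
\end{equation}
Let $\Gamma_1,\ldots,\Gamma_n$ be independent standard Gaussian vectors in the real Hilbert space of self-adjoint operators on $H$. For a unit vector $c$, the sum $\sum_xc_x\Gamma_x$ is again standard Gaussian. A $1/4$-net of the unit sphere of $H$ shows that its operator norm exceeds $10\sqrt d$ with probability at most $2\cdot81^de^{-100d/8}\leq e^{-7d}$. The unit sphere of $\mathbb R^n$ has a $1/2$-net of at most $5^d$ points. So with probability greater than $3/4$, the norm is at most $20\sqrt d$ for all unit vectors $c$. By Chebyshev's inequality, $\sum_x\tr\Gamma_x^2\geq nd^2/2$ with probability at least $7/8$. Thus $S_x=\Gamma_x/(20\sqrt d)$ satisfies \eqref{E:spin} with positive probability.

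Put $A_x=\frac12(I+S_x/5)$. The corresponding observables have the form \eqref{E:obs}, with $u$ uniform on $\{1,-1\}$, $\Theta^x_a=aS_x$ and $w=5$. By \eqref{E:spin}, we have $\sum_x(\tr\rho S_x)^2\leq1$ for every state $\rho$. Hence $|J(\phi_\rho)|\leq\sqrt e<5/3$ by \eqref{E:rieszbound}. For a decomposition $\rho=\sum_bp_b\rho_b$, the functions
\[
\pi_b=5+J(\phi_{\rho_b})-\sum_{b'}p_{b'}J(\phi_{\rho_{b'}})+J(\phi_\rho)
\]
therefore form a model of weight $5$ for $(\phi_{\rho_b})$, with mean $5+J(\phi_\rho)$. By $(*)$, the family is Bell local.

Suppose that the effects $A_x^{(t)}$ are coexistent. Then there is an observable $(G_\ba)$ on $\{1,-1\}^n$ with $\sum_\ba a_xG_\ba=tS_x/5$ for every $x$. By \eqref{E:spin},
\[
\frac t5\cdot\frac{nd}{800}\leq\frac t5\sum_x\tr S_x^2
=\sum_\ba\tr\Bigl(G_\ba\sum_xa_xS_x\Bigr)\leq d\sqrt n .
\]
So $t\leq4000/\sqrt n$.
\end{proof}

\begin{remark}
Any anticommuting self-adjoint unitaries $S_1,\ldots,S_n$ satisfy the first condition in \eqref{E:spin}, and $\sum_x\tr S_x^2=nd$. They give explicit examples with $C=5$, at the price of a dimension exponential in $n$.

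All our results concern two parties. Pl\'avala, G\"uhne and Quintino \cite{PGQ} showed that every family of qubit observables that is not jointly measurable violates a Bell inequality when it is used by sufficiently many parties. We do not know whether this is true of the families in Theorem~\ref{T:max}. Nor do we know whether the largest robustness of a Bell local family, divided by $\sqrt{d\log d}$, has a limit as $d\to\infty$.
\end{remark}

\end{document}
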